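\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set-up}[thm]{Set-up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\calE}{\mathcal{E}}
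\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Abar}{\overline{A}}

\begin{document}

\title[A short proof of Shimizu's monodromy theorem]
{A short proof of Shimizu's $p$-adic monodromy theorem for de Rham local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimizu proved that, near a classical point of a smooth rigid analytic variety, a single finite extension of the base field makes all classical stalks of a de Rham local system semistable. We deduce this theorem, with its crystalline refinement, from Berger's theorem for Galois representations and one estimate for a $q$-difference equation. The estimate shows that parallel transport between nearby stalks is defined over a subring of $B_{\dR}$ that detects semistability.
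\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic zero, complete for a discrete valuation, whose residue field $k$ is perfect of characteristic $p>0$.

A de Rham representation of the absolute Galois group of $K$ is semistable on an open subgroup. This conjecture of Fontaine is a theorem of Berger \cite{Berger}, who reduced it to the theorem of Andr\'e, Kedlaya, and Mebkhout on $p$-adic differential equations. It applies to each classical stalk of a de Rham local system in the sense of Scholze \cite{Scholze-Hodge}, and one may ask how the required field extension varies with the point (cf.~\cite[Remark 1.4]{Liu-Zhu}). Shimizu gave the following local answer.

\begin{thm}[{\cite[Theorem 1.1]{Shimizu}; cf.~Theorem~\ref{thm:main}}]\label{thm:intro}
Let $X$ be a smooth rigid analytic variety over $K$, let $\bL$ be a de Rham $\Z_p$-local system on $X$, and let $x\in X(K)$. Then one can find an open neighborhood $U$ of $x$ and a finite extension $L/K$ such that all classical stalks of $\bL|_{U_L}$ are semistable. If the stalk at $x$ is potentially crystalline, one can arrange that they are all crystalline.
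\end{thm}

This article gives a short proof of Theorem~\ref{thm:intro} and of its general form \cite[Theorem 9.2]{Shimizu}. Apart from basic properties of period rings and sheaves, we use two results: Berger's theorem, which is the case $\dim X=0$, and the almost purity theorem.

\begin{rem}
Shimizu's proof applies Ohkubo's monodromy theorem for fields with imperfect residue field \cite{Ohkubo} at the Gauss point of a torus. It then spreads semistability over the torus by a purity theorem for relative semistable period rings. Hauck \cite{Hauck} notes that the theorem can also be recovered in the setting of analytic syntomification, which builds on the Hyodo--Kato stacks of \cite{ABLRS}. Monodromy theorems around non-classical points, with a finite \'etale cover of $U$ in place of $U_L$, have recently been proved by Diao, Moon, and Yao for curves \cite{DMY} and by Du in general \cite{Du}. Du's proof goes through overconvergent $(\varphi,\Gamma)$-modules and a semistable reduction theorem for differential modules.

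None of these tools appears below. In particular, we need no imperfect residue fields, no purity theorem for semistability, and no relative crystalline or semistable period rings. On the other hand, we do not treat non-classical points, and we neither use nor reprove Shimizu's results on horizontal semistable representations over a fixed affinoid.
\end{rem}

Here is the idea of the proof. After shrinking, $X$ is a unit polydisk centered at $x=0$, the connection attached to $\bL$ is trivial, and $\bL/p^3$ is geometrically constant. Parallel transport then gives a Galois equivariant isomorphism
\[
 \tau_y\colon B_{\dR}\otimes\bL_{\overline{0}}\longrightarrow B_{\dR}\otimes\bL_{\overline{y}}
\]
for each classical point $y$. Let $B\subset B_{\dR}^+$ be the Banach algebra of functions on the circle $\lvert[p^\flat]\rvert=\lvert p\rvert\neq0$ in $\Spa A_{\inf}$ (Definition~\ref{def:B}).

\begin{thm}[Theorem~\ref{thm:transport}]\label{thm:intro transport}
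If $\lvert y\rvert<p^{-1/(p-1)}$, then $\tau_y$ is defined over $B[t^{-1}]$.
\end{thm}

The ring $B[t^{-1}]$ contains $B_{\cris}$, but it contains neither $\log([p^\flat]/p)$ nor a ramified extension of $W(k)[p^{-1}]$. It therefore detects whether a de Rham representation is semistable or crystalline (Proposition~\ref{prop:detect}), and Theorem~\ref{thm:intro} follows.

To prove Theorem~\ref{thm:intro transport}, we adjoin all $p$-power roots of the coordinates $T_1,\ldots,T_n$, and we let $\gamma$ rotate these roots simultaneously. In a frame supplied by almost purity, parallel transport becomes a series $Y=\sum_\alpha Y_\alpha[T^\flat]^\alpha$ with coefficients in $B_{\dR}^+$ and nonnegative fractional exponents. It satisfies $\gamma(Y)=(1+E)Y$, where $E$ is small and has coefficients in $B$. Because $\gamma$ fixes the origin, $E$ has no constant term, and the equation is triangular:
\[
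 (q^{\deg\alpha}-1)Y_\alpha=\sum_{\beta<\alpha}E_{\alpha-\beta}Y_\beta,\qquad q=[\varepsilon].
\]
Induction on the degree now shows that the $Y_\alpha$ are defined over $B$ and grow no faster than the coefficients of the exponential series.

\begin{rem}
The reduction to a trivial connection and the idea of comparing stalks by parallel transport are Shimizu's. Trivializing $\bL/p^3$ by shrinking goes back to Kisin \cite{Kisin}. Descent to a perfectoid tower and inversion of $\gamma-1$ on fractional monomials belong to the method of Tate and Sen; see \cite{Faltings, Andreatta-Brinon} for the relative case, \cite{BMS} for the $q$-difference viewpoint, and \cite{DLLZ} for ramified towers. Using the de Rham condition to divide by $t$ inside a convergent period ring is Berger's idea \cite{Berger}. The closest recent constructions are those of \cite{CLWYZ} and \cite[\S3]{Du}, which attach connections over such rings to local systems by decompletion. What we add is the observation that, on a tower totally ramified at $x$, the triangular recursion above makes decompletion, connections over period rings, and Frobenius structures unnecessary.
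\end{rem}

Section~\ref{sec:rings} introduces $B$ and shows that it detects semistability. Section~\ref{sec:q} contains the estimate. We prove Theorem~\ref{thm:intro transport} in Section~\ref{sec:transport} and Theorem~\ref{thm:intro} in Section~\ref{sec:main}.

\medskip
\noindent\textbf{Notation.}
Fix an algebraic closure $\Kbar$ of $K$, with residue field $\kbar$ and completion $C$, and normalize $\lvert p\rvert=p^{-1}$. Put $K_0=W(k)[p^{-1}]$. For a finite extension $L\subset\Kbar$ of $K_0$, we write $G_L=\Gal(\Kbar/L)$, and $L_0$ is the maximal unramified extension of $K_0$ in $L$. The norm of a tuple or a matrix is the maximum of the norms of its entries.

\section{Period rings}\label{sec:rings}

\subsection{Review of Fontaine's rings}
Fix elements $p^\flat=(p,p^{1/p},\ldots)$ and $\varepsilon=(1,\zeta_p,\zeta_{p^2},\ldots)$ of the tilt $C^\flat$, with $\zeta_p\neq1$. Thus $\lvert p^\flat\rvert=p^{-1}$ and $\lvert\varepsilon-1\rvert=p^{-p/(p-1)}$.

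For a perfectoid $C$-algebra $\Lambda$, put $\A_{\inf}(\Lambda)=W(\Lambda^{\flat\circ})$. The kernel of the surjection $\theta\colon\A_{\inf}(\Lambda)\to\Lambda^\circ$ is generated by the nonzerodivisor $\xi=[p^\flat]-p$. Let $\B_{\dR}^+(\Lambda)$ be the $\xi$-adic completion of $\A_{\inf}(\Lambda)[p^{-1}]$, and let $\B_{\dR}(\Lambda)=\B_{\dR}^+(\Lambda)[\xi^{-1}]$ (see \cite[\S6]{Scholze-Hodge}). For $\Lambda=C$ these rings are written $A_{\inf}$, $B_{\dR}^+$, and $B_{\dR}$. Set
\[
 z=\frac{[p^\flat]}{p},\qquad v=z-1=\frac{\xi}{p},\qquad u=\log z,\qquad q=[\varepsilon],\qquad t=\log q,
\]
and $q^a=[\varepsilon^a]$ for $a\in\Z[p^{-1}]$. We use the following facts from \cite{Fontaine}.
\begin{itemize}
\item $B_{\dR}^+$ is a discrete valuation ring, and both $v$ and $t$ are uniformizers.
\item $(q-1)/(q^{1/p}-1)$ is the product of $\xi$ and a unit of $A_{\inf}$.
\item $B_{\dR}^{G_L}=L$ for $L/K_0$ finite, and $\sigma(u)-u\in\Z_pt$ for $\sigma\in G_{K_0}$.
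\item $A_{\cris}$ is the $p$-adic completion of $A_{\inf}[\xi^i/i!:i\geq1]$, and it contains $t$. Inside $B_{\dR}$, we have $B_{\cris}=A_{\cris}[p^{-1},t^{-1}]$, and $B_{\st}=B_{\cris}[u]$ is a polynomial ring with monodromy operator $N=-d/du$.
\end{itemize}

For $m\geq1$, put $B_m=B_{\dR}^+/v^m=(A_{\inf}/\xi^m)[p^{-1}]$. The image of $A_{\inf}[v]$ in $B_m$ lies between $A_{\inf}/\xi^m$ and $p^{-m}(A_{\inf}/\xi^m)$. We regard $B_m$ as the $\Q_p$-Banach algebra with this image as its unit ball. The unit ball contains $z^{-1}=\sum_{i<m}(-v)^i$.

\subsection{The ring $B$}
An element of $B^b=A_{\inf}[p^{-1},[p^\flat]^{-1}]$ has a unique expansion $f=\sum_{i\gg-\infty}[a_i]p^i$ with $(a_i)$ bounded in $C^\flat$. The Gauss norm $\lvert f\rvert=\max_i\lvert a_i\rvert p^{-i}$ is a multiplicative non-archimedean norm \cite[\S1.4]{FF}.

\begin{defn}\label{def:B}
Let $B$ be the completion of $B^b$ for the Gauss norm. We write $B^\circ$ and $B^{\circ\circ}$ for its closed and open unit balls.
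\end{defn}

The three lemmas of this section are standard in substance (cf.~\cite{Fontaine, Berger, FF}), but the proofs are short and we include them.

\begin{lem}\label{lem:B}\hfill
\begin{enumerate}
\item $B^\circ/B^{\circ\circ}$ is the Laurent polynomial ring $\kbar[z^{\pm1}]$. In particular $\lvert v\rvert=1$, and the valued field $\Frac B$ has residue field $\kbar(z)$.
\item The map $B^b\to B_{\dR}^+$ extends to a $G_{K_0}$-equivariant embedding $B\subset B_{\dR}^+$ that sends $B^\circ$ into the unit ball of every $B_m$. We have $A_{\cris}\subset B$ and
\begin{equation}\label{eq:division}
 B\cap v^mB_{\dR}^+=v^mB\qquad(m\geq1).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Rewrite $f=\sum[a_i]p^i\in B^b$ as $\sum[b_i]z^{-i}$ with $b_i=a_i(p^\flat)^i$. Then $b_i\to0$ and $\lvert f\rvert=\max\lvert b_i\rvert$. The map $A_{\inf}\to B^\circ/B^{\circ\circ}$ factors through $\kbar$, and the expansion shows that $\kbar[z^{\pm1}]\to B^\circ/B^{\circ\circ}$ is bijective. Every nonzero element of $B$ can be scaled to norm $1$ by a Teichm\"uller element, which gives the last assertion.

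(ii) If $\lvert f\rvert\leq1$ above, then each $[b_i]$ lies in $A_{\inf}$, and $\sum_{i\geq j}[a_i]p^i\in z^{-j}A_{\inf}$ for large $j$. So the unit ball of $B^b$ is $A_{\inf}[z^{\pm1}]$, which maps to the unit ball of $B_m$. By continuity we get an equivariant homomorphism $B\to B_{\dR}^+$. The inclusion of $A_{\cris}$ in $B_{\dR}^+$ factors through it, because $\xi^i/i!=(p^i/i!)v^i\in B^\circ$.

Suppose that $f\in B$ and $\theta(f)=0$. Write $f=\lim f_j$ with $f_j\in B^b$, and choose $c_j\in C^\flat$ with $\theta([c_j])=\theta(f_j)$. Then $c_j\to0$, and $f_j-[c_j]=vg_j$ with $g_j\in B^b$. As the norm is multiplicative, $(g_j)$ is Cauchy, so $f\in vB$. By induction, the preimage of $v^mB_{\dR}^+$ is $v^mB$. Finally, a nonzero kernel would contain an element of norm $1$. Its reduction would be a nonzero Laurent polynomial divisible by every power of $z-1$, which is impossible.
\end{proof}

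\begin{lem}\label{lem:q}\hfill
\begin{enumerate}
\item If $a\in\Z[p^{-1}]\smallsetminus\Z$, then $q^a-1\in B^\times$ and $\lvert q^a-1\rvert\geq p^{-1}$.
\item If $j$ is a positive integer, then $q^j-1\in vB^\times$ and $\lvert q^j-1\rvert\geq p^{-2}\lvert j\rvert$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $q^a-1-[\varepsilon^a-1]$ lies in $pA_{\inf}$ and maps to zero in $W(\kbar)$, so its norm is less than $p^{-1}$. On the other hand, $\lvert\varepsilon^a-1\rvert\geq\lvert\varepsilon^{1/p}-1\rvert=p^{-1/(p-1)}\geq p^{-1}$. Hence $q^a-1\in[\varepsilon^a-1](1+B^{\circ\circ})$.

(ii) Up to a unit of $A_{\inf}$, the element $q-1$ equals $pv(q^{1/p}-1)$. By the proof of (i), $q-1\in vB^\times$ and $\lvert q-1\rvert=p^{-p/(p-1)}\in[p^{-2},p^{-1})$. Now
\[
 q^j-1=j(q-1)\biggl(1+\sum_{i=2}^{j}\binom{j-1}{i-1}\frac{(q-1)^{i-1}}{i}\biggr),
\]
and the sum lies in $B^{\circ\circ}$ because $\lvert i\rvert\geq p^{-(i-1)}$.
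\end{proof}

\subsection{Detecting semistable and crystalline representations}
Let $B_{\log}$ be the subring $B[t^{-1},u]$ of $B_{\dR}$. It contains $B_{\st}$ and is stable under $G_{K_0}$. The transcendence argument in the next lemma is Fontaine's.

\begin{lem}\label{lem:invariants}
The element $u$ is transcendental over $F=\Frac B$, and $B_{\log}^{G_L}=L_0$ for every finite extension $L$ of $K_0$.
\end{lem}

\begin{proof}
We first show that $u\notin F$. Otherwise $fu=f'$ with $f,f'\in B$ and $\lvert f\rvert=1$. Put $u_j=\sum_{0<i<2p^j}(-1)^{i-1}v^i/i$. Then $p^ju_j\in B^\circ$ reduces to $\pm(z-1)^{p^j}$, and $p^j(fu_j-f')\in v^{2p^j}B$ by \eqref{eq:division}. For large $j$ we have $\lvert p^jf'\rvert<1$. Reducing modulo $B^{\circ\circ}$, we find that $(z-1)^{p^j}$ divides the reduction of $f$ for all large $j$, a contradiction.

Suppose that $u$ has minimal polynomial $Z^r+cZ^{r-1}+\cdots$ over $F$. Let $\sigma\in G_{K_0}$ and write $\sigma(u)=u+at$. Then $(Z+at)^r+\sigma(c)(Z+at)^{r-1}+\cdots$ is again the minimal polynomial, so $\sigma(c)+rat=c$. Thus $c+ru\in B_{\dR}^{G_{K_0}}=K_0\subset F$, contradicting $u\notin F$.

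The ring $L'=B_{\log}^{G_L}$ lies between $L_0$ and $L$, so it is a totally ramified extension of $L_0$, of degree $e$ say. Its elements are algebraic over $F$ and lie in the polynomial ring $F[u]$, so $L'\subset F$. The norm of $F$ restricts to the $p$-adic norm on $L_0$, and hence on $L'$. Let $\pi$ be a uniformizer of $L'$ and let $b\in C^\flat$ satisfy $b^e=p^\flat$. Then $([b]/\pi)^e=z\cdot p/\pi^e$, and $p/\pi^e$ reduces to an element of $\kbar^\times$. So $z$ is an $e$-th power in $\kbar(z)$, which forces $e=1$.
\end{proof}

\begin{thm}[{\cite[Th\'eor\`eme 0.7]{Berger}}]\label{thm:Berger}
For every de Rham representation $V$ of $G_K$, there is a finite extension $L/K$ such that $V|_{G_L}$ is semistable.
\end{thm}

\begin{prop}\label{prop:detect}
Let $V$ and $V'$ be de Rham representations of $G_K$ of the same dimension $d$. Suppose that there is an injective, $B[t^{-1}]$-linear, $G_K$-equivariant map
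\[
 \tau\colon B[t^{-1}]\otimes_{\Q_p}V\longrightarrow B[t^{-1}]\otimes_{\Q_p}V'.
\]
Then $V$ is semistable (resp.~crystalline) if and only if $V'$ is.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:Berger}, both representations are semistable over a finite Galois extension $L$ of $K$. Put $D(V)=(B_{\st}\otimes V)^{G_L}$, an $L_0$-vector space of dimension $d$. Semistability gives $B_{\log}\otimes_{\Q_p}V=B_{\log}\otimes_{L_0}D(V)$, so Lemma~\ref{lem:invariants} yields
\[
 D(V)=(B_{\log}\otimes V)^{G_L}.
\]
The same holds for $V'$. By the same lemma, $B_{\log}$ is a polynomial ring in $u$ over $B[t^{-1}]$. So the $B_{\log}$-linear extension of $\tau$ is injective and commutes with $N=-d/du$. It restricts to an injection $D(V)\to D(V')$ commuting with $N$ and $G_K$, which is bijective by dimension. Finally, $V$ is semistable exactly when $\dim_{K_0}D(V)^{G_K}=d$, and crystalline exactly when $\dim_{K_0}D(V)^{G_K,\,N=0}=d$.
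\end{proof}

\section{A $q$-difference equation}\label{sec:q}

Fix $n\geq0$. Exponents $\alpha$ range over $(\Z[p^{-1}]_{\geq0})^n$, and $\deg\alpha=\alpha_1+\cdots+\alpha_n$. For a Banach algebra $D$, let $D\langle X^{1/p^\infty}\rangle$ be the Banach algebra of series $f=\sum_\alpha f_\alpha X^\alpha$ with $f_\alpha\in D$ such that, for each $\delta>0$, only finitely many $f_\alpha$ have norm at least $\delta$. Its norm is $\lvert f\rvert=\max\lvert f_\alpha\rvert$. Put
\[
 S=B\langle X^{1/p^\infty}\rangle,\qquad S_m=B_m\langle X^{1/p^\infty}\rangle,\qquad\widehat{S}=\varprojlim_mS_m.
\]
An element of $\widehat S$ is a series with coefficients in $B_{\dR}^+$, and $S\subset\widehat S$ by Lemma~\ref{lem:B}. On all these rings we have the operations
\[
 \gamma(f)=\sum_\alpha q^{\deg\alpha}f_\alpha X^\alpha,\qquad f_I=\sum_{\deg\alpha\in I}f_\alpha X^\alpha\quad(I\subset\R).
\]
For $f\in\widehat S$ and $b\in\calO_{C^\flat}^n$, the sum $\sum_\alpha f_\alpha[b^\alpha]$ converges in every $B_m$ and defines $f([b])\in B_{\dR}^+$.

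\begin{prop}\label{prop:estimate}
Let $E\in\Mat_d(S)$ satisfy $E_0=0$ and $\lvert E\rvert\leq p^{-2}$. Let $Y\in\Mat_d(\widehat S)$ satisfy $Y_0\in\Mat_d(B)$ and
\begin{equation}\label{eq:q}
 (\gamma-1)Y=EY.
\end{equation}
Then for every integer $j\geq0$,
\begin{equation}\label{eq:bound}
 Y_{[0,j+1)}\in\Mat_d(S)\qquad\text{and}\qquad\lvert Y_{[0,j+1)}\rvert\leq\lvert Y_0\rvert/\lvert j!\rvert.
\end{equation}
Moreover, $Y([b])\in\Mat_d(B)$ whenever $\lvert b\rvert<p^{-1/(p-1)}$.
\end{prop}

\begin{proof}
Assume that $Y_{[0,j]}$ lies in $\Mat_d(S)$ and has norm at most $\lvert Y_0\rvert/\lvert j!\rvert$, as is the case for $j=0$. We deduce \eqref{eq:bound}, and then the same assumption for $j+1$.

\emph{Degrees strictly between $j$ and $j+1$.} Define an operator on $\Mat_d(S)$ and on each $\Mat_d(S_m)$ by
\[
 \Theta(M)=\sum_{j<\deg\alpha<j+1}(q^{\deg\alpha}-1)^{-1}(EM)_\alpha X^\alpha.
\]
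The coefficients of $E$ have entries in $p^2B^\circ$, and $(q^{\deg\alpha}-1)^{-1}\in p^{-1}B^\circ$ by Lemma~\ref{lem:q}(i). As $B^\circ$ maps to the unit ball of $B_m$, the operator $\Theta$ has norm at most $p^{-1}$ on each of these spaces. Since exponents are nonnegative, $\Theta$ kills all terms of degree at least $j+1$. So \eqref{eq:q} gives
\[
 Y_{(j,j+1)}=\Theta(Y)=\Theta(Y_{[0,j]})+\Theta(Y_{(j,j+1)})
\]
in each $\Mat_d(S_m)$. Therefore $Y_{(j,j+1)}=\sum_{i\geq1}\Theta^i(Y_{[0,j]})$ in each $\Mat_d(S_m)$. This series already converges in $\Mat_d(S)$, to a matrix of norm at most $\lvert Y_{[0,j]}\rvert$. This proves \eqref{eq:bound}.

\emph{Degree $j+1$.} Let $\deg\alpha=j+1$. Since $E_0=0$, equation \eqref{eq:q} gives
\[
 (q^{j+1}-1)Y_\alpha=(EY_{[0,j+1)})_\alpha.
\]
The entries on the right lie in $B$, and those on the left lie in $vB_{\dR}^+$. By \eqref{eq:division} and Lemma~\ref{lem:q}(ii), they lie in $vB=(q^{j+1}-1)B$. Hence $Y_\alpha\in\Mat_d(B)$, and
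\[
 \lvert Y_\alpha\rvert\leq\frac{p^2}{\lvert j+1\rvert}\,\bigl\lvert(EY_{[0,j+1)})_\alpha\bigr\rvert\leq\frac{\lvert Y_0\rvert}{\lvert(j+1)!\rvert}.
\]
The first inequality also shows that the $Y_\alpha$ of degree $j+1$ tend to zero. So $Y_{[0,j+1]}$ lies in $\Mat_d(S)$ and satisfies the required bound.

For the last assertion, write $Y([b])=\sum_{j\geq0}Y_{[j,j+1)}([b])$ in each $\Mat_d(B_m)$. By \eqref{eq:bound}, the $j$-th term lies in $\Mat_d(B)$ and has norm at most
\[
 \lvert Y_0\rvert\,\lvert b\rvert^j/\lvert j!\rvert\leq\lvert Y_0\rvert\,\bigl(p^{1/(p-1)}\lvert b\rvert\bigr)^j.
\]
The series thus converges in $\Mat_d(B)$, and its sum is $Y([b])$ because each map $B\to B_m$ is continuous.
\end{proof}

\section{Parallel transport for horizontal de Rham representations}\label{sec:transport}

\subsection{Statement}

\begin{set-up}
Let $A=K\langle T_1,\ldots,T_n\rangle$ and $A_{\Kbar}=A\otimes_K\Kbar$. Let $\Abar$ be the union of the finite \'etale $A$-subalgebras of an algebraic closure of $\Frac A_{\Kbar}$. Put
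\[
 \calG=\Gal(\Abar/A),\qquad\Delta=\Gal(\Abar/A_{\Kbar}).
\]
The completion $\Lambda_A$ of $\Abar$ for the spectral norm is a perfectoid $C$-algebra (cf.~\cite[\S4]{Scholze-Hodge}). Indeed, each $a\in\Abar^\circ$ is a $p$-th power modulo $p$, since $Z^{p^2}+pZ=a$ defines a finite \'etale extension of $\Abar$.
\end{set-up}

\begin{defn}[cf.~\cite{Brinon, Shimizu}]
A continuous representation $\rho\colon\calG\to\GL_d(\Z_p)$ is \emph{horizontal de Rham} if there is a matrix $P\in\GL_d(\B_{\dR}(\Lambda_A))$ with
\begin{equation}\label{eq:P}
 g(P)=\rho(g)^{-1}P\qquad(g\in\calG).
\end{equation}
\end{defn}

Fix such $\rho$ and $P$. For each $y\in\calO_{\Kbar}^n$, choose a $\Kbar$-algebra map $\overline y\colon\Abar\to\Kbar$ extending evaluation at $y$. For $\sigma\in G_{K(y)}$ there is a unique $g\in\calG$ with $\sigma\circ\overline y=\overline y\circ g$, and we put $\rho_y(\sigma)=\rho(g)$. The representation $\rho_y$ is the stalk at $y$ of the local system defined by $\rho$.

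The map $\overline y$ extends to $\Lambda_A\to C$ and sends $P$ to a matrix $P(y)\in\GL_d(B_{\dR})$ with $\sigma(P(y))=\rho_y(\sigma)^{-1}P(y)$. In particular, $\rho_y$ is de Rham. The \emph{parallel transport} $\tau_y=P(y)P(0)^{-1}\in\GL_d(B_{\dR})$ satisfies
\begin{equation}\label{eq:equivariant}
 \rho_y(\sigma)\,\sigma(\tau_y)=\tau_y\,\rho_0(\sigma)\qquad(\sigma\in G_{K(y)}).
\end{equation}

\begin{thm}\label{thm:transport}
Assume that $\rho(g)\equiv1\bmod p^3$ for all $g\in\Delta$, and let $\lvert y\rvert<p^{-1/(p-1)}$. Then $\tau_y\in\Mat_d(B[t^{-1}])$. Consequently, for every finite extension $L$ of $K(y)$, the representation $\rho_y|_{G_L}$ is semistable (resp.~crystalline) if and only if $\rho_0|_{G_L}$ is.
\end{thm}

\subsection{Preliminaries on the perfectoid polydisk}
Let $R=C\langle T^{1/p^\infty}\rangle$, and let $\gamma$ be the continuous $C$-algebra automorphism of $R$ with $\gamma(T_i^{1/p^j})=\zeta_{p^j}T_i^{1/p^j}$ for all $i$ and $j$. It fixes $A_{\Kbar}$.

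We have $R^{\flat\circ}=\calO_{C^\flat}\langle(T^\flat)^{1/p^\infty}\rangle$, where $T_i^\flat=(T_i,T_i^{1/p},\ldots)$ \cite[Proposition 5.20]{Scholze-perfectoid}. Hence $\A_{\inf}(R)$ is the $(p,\xi)$-adic completion of $A_{\inf}[X^{1/p^\infty}]$, with $X_i=[T_i^\flat]$. Since $(p,\xi)\subset pB^\circ$, this ring lies in the unit ball of $S$. Reducing it modulo $\xi^m$ and inverting $p$ gives $S_m$. Thus
\begin{equation}\label{eq:rings}
 \A_{\inf}(R)\subset\{f\in S:\lvert f\rvert\leq1\},\qquad\B_{\dR}^+(R)=\widehat S.
\end{equation}
As $\gamma(T_i^\flat)=\varepsilon T_i^\flat$, the action of $\gamma$ on $\widehat S$ is the one of Section~\ref{sec:q}.

The ring $\Abar\otimes_{A_{\Kbar}}R$ is a filtered union of finite \'etale Galois $R$-algebras whose groups have limit $\Delta$. Let $\Lambda$ be its completion for the spectral norm. The group $\Delta$ acts on $\Lambda$ through the first factor and $\gamma$ acts through the second. These actions are $C$-linear and commute. The map $\Lambda_A\to\Lambda$ is $\Delta$-equivariant, and $\gamma$ fixes its image.

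By almost purity, finite \'etale algebras over a perfectoid algebra are perfectoid, compatibly with tilting \cite[Theorem 7.9]{Scholze-perfectoid}. So $\Lambda$ is perfectoid. Moreover, on an affinoid perfectoid space, $\calO$ and $\calO^+$ are sheaves for the pro-\'etale topology (even the $v$-topology), and the higher cohomology of $\calO^+$ is almost zero \cite[Theorem 17.1.3]{SW}. For the $\Delta$-torsor $\Spa(\Lambda,\Lambda^\circ)\to\Spa(R,R^\circ)$ and its tilt, this gives
\begin{equation}\label{eq:purity}
 \Lambda^\Delta=R,\qquad(\Lambda^{\flat\circ})^\Delta=R^{\flat\circ},\qquad\mathfrak{m}\cdot H^1_{\mathrm{cont}}(\Delta,\Lambda^{\flat\circ})=0,
\end{equation}
where $\mathfrak m$ is the maximal ideal of $\calO_{C^\flat}$. It follows that
\begin{equation}\label{eq:descent}
 \A_{\inf}(\Lambda)^\Delta=\A_{\inf}(R),\qquad\B_{\dR}^+(\Lambda)^\Delta=\widehat S.
\end{equation}
For the second equality, note that $\widehat S\to\B_{\dR}^+(\Lambda)$ is the inclusion $R\subset\Lambda$ on each $\xi$-adic graded piece. Given an invariant $f$, we subtract a lift of $\theta(f)\in R$ to $\widehat S$, divide by $\xi$, and repeat.

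\begin{lem}\label{lem:frames}
Let $\varpi=(p^\flat)^{1/p}$, and assume that $\rho|_\Delta$ is trivial modulo $p^3$. There are matrices $Q,Q'\in\Mat_d(\A_{\inf}(\Lambda))$, both congruent to the scalar matrix $[\varpi]$ modulo $p^3$, such that
\[
 g(Q)=Q\rho(g),\qquad g(Q')=\rho(g)^{-1}Q'\qquad(g\in\Delta).
\]
\end{lem}

\begin{proof}
Let $g\in\Delta$ act on $\calM_j=\Mat_d(\A_{\inf}(\Lambda)/p^j)$ by $M\mapsto\rho(g)g(M)$. Since $\rho|_\Delta$ is trivial modulo $p$, the kernel of $\calM_{j+1}\to\calM_j$ is $\Mat_d(\Lambda^{\flat\circ})$ with its usual action. The obstruction to lifting $M\in\calM_j^\Delta$ to $\calM_{j+1}^\Delta$ is a class in $H^1_{\mathrm{cont}}$ of this kernel. By \eqref{eq:purity}, $[c]M$ lifts for every $c\in\mathfrak m$. Put $\varpi_j=\varpi^{1/p^j}$ and take $c=\varpi_j/\varpi_{j+1}$. We find that every element of $[\varpi_j]\calM_j^\Delta$ lifts to $[\varpi_{j+1}]\calM_{j+1}^\Delta$.

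The identity matrix lies in $\calM_3^\Delta$, so $[\varpi]\in[\varpi_3]\calM_3^\Delta$. Lifting it successively and passing to the limit gives $Q'$. To obtain $Q$, apply this to the inverse transpose of $\rho$ and transpose the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transport}}
Choose compatible $p$-power roots of the coordinates of $y$. They define an element $y^\flat\in\calO_{C^\flat}^n$ with $\lvert y^\flat\rvert=\lvert y\rvert$ and a map $R\to C$. Together with $\overline y$, this gives a map $\Lambda\to C$. We write $f\mapsto f(y)$ for the induced maps on period rings, in agreement with the notation $P(y)$. For $f\in\widehat S$ we have $f(y)=f([y^\flat])$. The same construction at the origin gives a map $f\mapsto f(0)$. It is invariant under $\gamma$, and on $\widehat S$ it takes the constant term.

Take $Q$ and $Q'$ as in Lemma~\ref{lem:frames}. The matrices $H=QQ'$ and $H'=\gamma(Q)Q'$ are $\Delta$-invariant. By \eqref{eq:descent} they have entries in $\A_{\inf}(R)$, and they are congruent to $[\varpi]^2$ modulo $p^3$. Since $\lvert p^3[\varpi]^{-2}\rvert\leq p^{-2}$, it follows from \eqref{eq:rings} that $H\in\GL_d(S)$ and that
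\[
 E=H'H^{-1}-1\in\Mat_d(S)\qquad\text{satisfies}\qquad\lvert E\rvert\leq p^{-2}.
\]
In particular, $Q$ and $Q'$ are invertible over $\B_{\dR}^+(\Lambda)$, and $\gamma(Q)=(1+E)Q$. Evaluating at the origin gives $Q(0)=(1+E_0)Q(0)$, so $E_0=0$.

Choose $h\geq0$ such that $t^hP\,P(0)^{-1}$ has entries in $\B_{\dR}^+(\Lambda_A)$, and put
\[
 Y=t^h\,Q\,P\,P(0)^{-1}\in\Mat_d(\B_{\dR}^+(\Lambda)).
\]
Both $\Delta$ and $\gamma$ act trivially on $B_{\dR}$. By \eqref{eq:P}, the matrix $Y$ is $\Delta$-invariant, so $Y\in\Mat_d(\widehat S)$ by \eqref{eq:descent}. Since $\gamma$ fixes $P$, we have $\gamma(Y)=(1+E)Y$. The constant term $Y_0=t^hQ(0)$ has entries in $B$. Proposition~\ref{prop:estimate} now shows that
\[
 t^hQ(y)\,\tau_y=Y([y^\flat])\in\Mat_d(B).
\]
The matrix $Q(y)$ is congruent to $[\varpi]$ modulo $p^3A_{\inf}$, so it lies in $\GL_d(B)$. Hence $\tau_y\in\Mat_d(B[t^{-1}])$.

By \eqref{eq:equivariant}, $\tau_y$ defines a $G_L$-equivariant map $B[t^{-1}]\otimes\rho_0\to B[t^{-1}]\otimes\rho_y$. It is injective because $\tau_y$ is invertible over $B_{\dR}$. The second assertion follows from Proposition~\ref{prop:detect}, applied over $L$.\qed

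\section{The $p$-adic monodromy theorem for de Rham local systems}\label{sec:main}

\subsection{Statement of the theorem}
Let $X$ be a smooth rigid analytic variety over $K$. Its pro-\'etale site carries a sheaf with connection $\OB_{\dR}$, whose sheaf of horizontal sections is $\B_{\dR}$. On an affinoid perfectoid object with ring $\Lambda$, the sheaf $\B_{\dR}$ takes the value $\B_{\dR}(\Lambda)$ \cite[Theorem 6.5, Corollary 6.13]{Scholze-Hodge}.

A $\Z_p$-local system $\bL$ on $X$, viewed as a pro-\'etale sheaf, is \emph{de Rham} if there are a filtered vector bundle $\calE$ with integrable connection and an isomorphism
\begin{equation}\label{eq:dR}
 \bL\otimes_{\Z_p}\OB_{\dR}\cong\calE\otimes_{\calO_X}\OB_{\dR}
\end{equation}
respecting connections and filtrations. Then $\calE$ is the bundle $D_{\dR}(\bL)$ of \cite{Liu-Zhu}. Following \cite{Shimizu}, we call $\bL$ \emph{horizontal de Rham} if moreover $\calE$ has a basis of horizontal sections. For $y\in X(L)$, let $\bL_y$ denote the $\Q_p$-representation of $G_L$ obtained by pullback along $y$. These notions depend only on the isogeny class of $\bL$, so the next theorem also covers isogeny $\Z_p$-local systems.

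\begin{thm}[cf.~{\cite[Theorem 9.2]{Shimizu}}]\label{thm:main}
Let $\bL$ be a de Rham $\Z_p$-local system on $X$. Let $x\in X$ be a classical point with residue field $k(x)$, regarded as a rational point of $X_{k(x)}$. Then $x$ has an open neighborhood $U\subset X_{k(x)}$ with the following properties.
\begin{enumerate}
\item $\bL|_U$ is horizontal de Rham.
\item For every finite extension $L/k(x)$ and every $y\in U(L)$, the representation $\bL_y$ is semistable (resp.~crystalline) if and only if $\bL_x|_{G_L}$ is.
\item For some finite extension $L/k(x)$, the local system $\bL|_{U_L}$ is horizontal de Rham and all its classical stalks are semistable. If $\bL_x$ is potentially crystalline, then $L$ can be chosen so that they are all crystalline.
\end{enumerate}
\end{thm}

\subsection{Preliminaries on small polydisks}
The following lemma combines the inverse function theorem with Cauchy's theorem on differential equations.

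\begin{lem}\label{lem:shrink}
Let $x\in X(K)$, let $\calE$ be a vector bundle with integrable connection on $X$, and let $\mathbb{M}$ be a finite locally constant \'etale sheaf on $X$. Then $x$ has an open neighborhood $U\cong\Spa(A,A^\circ)$, where $A=K\langle T_1,\ldots,T_n\rangle$ and $x$ is the origin, such that $\calE|_U$ has a horizontal basis and $\mathbb M$ is constant on $U_{K'}$ for some finite extension $K'/K$.
\end{lem}

\begin{proof}
By the inverse function theorem, an \'etale map is a local isomorphism at every rational point of its source. Applying this to \'etale coordinates at $x$, we may assume that $X$ is a polydisk with origin $x$. The polydisks of radius $p^{-j}$ form a neighborhood basis of the origin, also after a finite extension of $K$, and each becomes a unit polydisk on rescaling the coordinates.

Take a finite \'etale cover that trivializes $\mathbb M$. It has a $K'$-rational point above the origin for some finite $K'/K$. By the inverse function theorem, it has a section over a smaller polydisk over $K'$, and $\mathbb M$ is constant there.

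After shrinking again, $\calE$ is free, with basis $e_1,\ldots,e_d$. The operators $\nabla_i=\nabla_{\partial/\partial T_i}$ on $A^d$ commute and have norm at most some $c\geq1$. Choose $r=p^{-j}$ with $\delta=rc\,p^{1/(p-1)}<1$, and put
\[
 s_l=\sum_{\nu\in\N^n}\frac{(-T)^\nu}{\nu!}\,\nabla^\nu(e_l)\qquad(1\leq l\leq d).
\]
On the polydisk of radius $r$, the term of index $\nu$ has norm at most $\delta^{\deg\nu}$. So the series converge there and $\lvert s_l-e_l\rvert<1$, which shows that the $s_l$ form a basis. The series for $\nabla_i(s_l)$ telescopes to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We may replace $K$ by $k(x)$. Let $U=\Spa(A,A^\circ)$ be given by Lemma~\ref{lem:shrink} for the bundle $\calE$ in \eqref{eq:dR} and for $\mathbb M=\bL/p^3$. Then (i) holds.

The local system $\bL|_U$ corresponds to a representation $\rho\colon\calG\to\GL_d(\Z_p)$, and $\rho|_\Delta$ is trivial modulo $p^3$. Taking horizontal sections in \eqref{eq:dR} gives an isomorphism $\B_{\dR}^d\cong\bL\otimes\B_{\dR}$ over $U$. Evaluate it on the universal pro-finite \'etale cover of $U$, which is affinoid perfectoid with ring $\Lambda_A$. We obtain a basis of $\B_{\dR}(\Lambda_A)^d$ fixed by $w\mapsto\rho(g)g(w)$ for all $g\in\calG$, that is, a matrix $P$ satisfying \eqref{eq:P}. So Theorem~\ref{thm:transport} applies. Since $p^{-2}<p^{-1/(p-1)}$, it gives (ii) once we replace $U$ by the polydisk of radius $p^{-2}$.

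For (iii), the representation $\bL_x$ is de Rham. By Theorem~\ref{thm:Berger}, we can choose $L$ such that $\bL_x|_{G_L}$ is semistable, and crystalline if $\bL_x$ is potentially crystalline. A classical stalk of $\bL|_{U_L}$ has the form $\bL_y$ with $y\in U(L')$ for a finite extension $L'/L$. The restriction $\bL_x|_{G_{L'}}$ is again semistable (resp.~crystalline), and hence so is $\bL_y$ by (ii). Finally, (i) is preserved by base change to $L$.\qed

\medskip
Theorem~\ref{thm:intro} is the case $k(x)=K$ of Theorem~\ref{thm:main}(iii).

\begin{thebibliography}{99}

\bibitem{Andreatta-Brinon}
F.~Andreatta and O.~Brinon, \emph{Surconvergence des repr\'esentations $p$-adiques: le cas relatif}, Ast\'erisque \textbf{319} (2008), 39--116.

\bibitem{ABLRS}
J.~Ansch\"utz, G.~Bosco, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo, and P.~Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

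\bibitem{Berger}
L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem{BMS}
B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

\bibitem{Brinon}
O.~Brinon, \emph{Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}, M\'em. Soc. Math. Fr. \textbf{112} (2008).

\bibitem{CLWYZ}
Z.~Chen, R.~Liu, Y.~Wang, J.~Yu, and X.~Zhu, \emph{A $p$-adic Riemann--Hilbert correspondence over Robba rings}, arXiv:2610.21065.

\bibitem{DLLZ}
H.~Diao, K.-W.~Lan, R.~Liu, and X.~Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. \textbf{36} (2023), 483--562.

\bibitem{DMY}
H.~Diao, Y.~S.~Moon, and Z.~Yao, \emph{A $p$-adic monodromy theorem for curves}, arXiv:2609.11106.

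\bibitem{Du}
H.~Du, \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}, arXiv:2612.02411.

\bibitem{Faltings}
G.~Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. \textbf{198} (2005), 847--862.

\bibitem{FF}
L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem{Fontaine}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques} and \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque \textbf{223} (1994), 59--111 and 113--184.

\bibitem{Hauck}
M.~Hauck, \emph{Rational analytic syntomic cohomology}, arXiv:2604.15193.

\bibitem{Kisin}
M.~Kisin, \emph{Local constancy in $p$-adic families of Galois representations}, Math. Z. \textbf{230} (1999), 569--593.

\bibitem{Liu-Zhu}
R.~Liu and X.~Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. \textbf{207} (2017), 291--343.

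\bibitem{Ohkubo}
S.~Ohkubo, \emph{The $p$-adic monodromy theorem in the imperfect residue field case}, Algebra Number Theory \textbf{7} (2013), 1977--2037.

\bibitem{Scholze-perfectoid}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\bibitem{Scholze-Hodge}
P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013), e1; corrigendum, ibid. \textbf{4} (2016), e6.

\bibitem{SW}
P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. \textbf{207}, Princeton University Press, 2020.

\bibitem{Shimizu}
K.~Shimizu, \emph{A $p$-adic monodromy theorem for de Rham local systems}, Compos. Math. \textbf{158} (2022), 2157--2205; arXiv:2003.10951.

\end{thebibliography}

\end{document}
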